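\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[Spherical averages over sparse sets of radii]{Discrete Spherical Averages over Sparse Sets of Radii: Weak Type and Orlicz Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $d\geq 5$ and $f\in\ell^1(\Z^d)$, consider the spherical averages
\[
A_\lambda f(x)=\lambda^{1-d/2}\sum_{|y|^2=\lambda}f(x+y).
\]
We prove that $\sup_{\lambda\in\Lambda}|A_\lambda f|$ is not of weak type $(1,1)$ for any infinite set $\Lambda$, however sparse. For the highly composite radii $\lambda_k=\mu_k!$ we find the Orlicz inequality that takes its place. If $\mu_k$ is an $r$-fold iterated exponential, the optimal class is exactly $\ell\log_r\ell$, where $\log_r$ is the $r$-fold iterated logarithm. If $\mu_{k+1}=\mu_k!$, the inequality holds on $\ell(\log\log^*\ell)^\theta$ precisely when $\theta\geq1$. The counterexample comes from thickened quadrics modulo primes, arranged along a tree.
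\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On Euclidean space, the spherical maximal function over lacunary radii is bounded on $L^p$ for every $p>1$ \cite{Cal}. Its behavior at $p=1$ is delicate. Christ \cite{Chr} proved a Hardy space estimate, Seeger, Tao and Wright \cite{STW} proved an $L\log\log L$ estimate, and the weak type $(1,1)$ inequality has only just been disproved \cite{Fail}. This paper treats the endpoint $p=1$ on the integer lattice. There we find an arithmetic obstruction which no thinning of the radii can remove, and for highly composite radii we measure its size.

Fix $d\geq5$. For $\lambda\in\N$ and $\Lambda\subset\N$, set
\[
A_\lambda f(x):=\lambda^{1-d/2}\sum_{y\in\Z^d,\ |y|^2=\lambda}f(x+y),
\qquad A_\Lambda f:=\sup_{\lambda\in\Lambda}|A_\lambda f|.
\]
The number of terms in the sum is comparable to $\lambda^{d/2-1}$, so $A_\lambda$ is an average, up to a factor bounded above and below. Our first theorem has no hypothesis on the growth or the arithmetic of the radii.

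\begin{thm}\label{t:never}
For every infinite set $\Lambda\subset\N$, the operator $A_\Lambda$ fails to map $\ell^1(\Z^d)$ boundedly into $\ell^{1,\infty}(\Z^d)$.
\end{thm}

Call $\phi:[0,\infty)\to[1,\infty)$ a \emph{gauge} if it is nondecreasing and $\phi(t^2)\leq C\phi(t)$. The natural substitute for weak type $(1,1)$ is
\begin{equation}\label{e:W}
|\{A_\Lambda f>\alpha\}|\lesssim\sum_{x\in\Z^d}\frac{|f(x)|}{\alpha}\,\phi\Bigl(\frac{|f(x)|}{\alpha}\Bigr),\qquad\alpha>0.
\end{equation}
Let $\mu_1<\mu_2<\cdots$ be positive integers, and put $\lambda_k=\mu_k!$. Two counting functions govern \eqref{e:W} for these radii:
\[
J(t):=\#\{k:\mu_k\leq t\},\qquad D(t):=\#\{k:\mu_k\leq t\leq\lambda_k\}.
\]

\begin{thm}\label{t:orlicz}
Let $\Lambda=\{\mu_k!:k\geq1\}$, and let $\phi$ be a gauge.
\begin{enumerate}
\item[(i)] The inequality \eqref{e:W} holds if, for all $t\geq1$,
\[
D(t)+\log(2+J(t))\lesssim\phi(t).
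\]
\item[(ii)] If \eqref{e:W} holds, then for all large $t$,
\[
D(t)+\frac{\log J(t)}{\log\log J(t)}\lesssim\phi(t).
\]
\end{enumerate}
\end{thm}

The two conditions coincide whenever $D\gtrsim\log J$. For sequences of tower growth they differ by the factor $\log\log J$, a gap which we have not closed. Write $\log_r$ for the $r$-fold iterated logarithm, and $\log^*t$ for the least $r$ with $\log_rt\leq1$.

\begin{corollary}\label{c:examples}
If $\mu_k$ is the $r$-fold iterate of $k\mapsto2^k$, then \eqref{e:W} holds if and only if $\phi(t)\gtrsim\log_rt$ for large $t$. If $\mu_1=3$ and $\mu_{k+1}=\mu_k!$, then \eqref{e:W} holds for a gauge $\phi(t)\simeq(\log\log^*t)^\theta$ if and only if $\theta\geq1$.
\end{corollary}

Indeed, in the first case $J(t)\simeq\log_rt$, and $J(t)-D(t)\leq J(C\log t)$ is of lower order. In the second case $D\leq2$ and $J(t)\simeq\log^*t$.

\bigskip
The operator $A_\N$ is bounded on $\ell^p$ exactly for $p>d/(d-2)$, by the theorem of Magyar, Stein and Wainger \cite{MSW}. Ionescu \cite{Ion} added the restricted weak type endpoint. The study of sparse sets of radii began with Hughes \cite{Hug}; see also \cite{Hug2}. Lacunarity alone does not give all $p>1$, because the radii may occupy many residue classes modulo a prime. This observation is due to Zienkiewicz, see Cook and Hughes \cite{CH}. Cook \cite{Cook} found infinite sequences for which all $p>1$ are allowed, and Kesler, Lacey and Mena \cite{KLM} showed that $\lambda_k=\mu_k!$ is such a sequence when $\log\mu_k/\log k\to\infty$.

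The closest work to ours is that of Lee, Li, Liang and Shen \cite{LLLS} on the endpoint problem for sparse sequences. We claim no priority for the gauge $\phi=\log$, nor for the device of testing on one prime modulus. That device detects the function $D$, which is bounded for the sparsest sequences. So it cannot prove Theorem~\ref{t:never}.

\bigskip
Let us describe the proofs. The upper bound uses the High Low method of Bourgain \cite{B85} and Ionescu \cite{Ion}, with a factorial modulus as in \cite{B89,KLM}. We cut $f$ into layers according to its size. For a layer of height $t$, the very small spheres are controlled by the size of their support, and about $D(t)$ further spheres are estimated one at a time. All the remaining averages split into a High Pass term which is small in $\ell^2$, and a positive Low Pass term. The point is that the maximal Low Pass term is of weak type $(1,1)$ with a constant independent of $t$. Adding the layers costs $\log J(t)$.

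The lower bound shows that a cost of nearly this size is real. Modulo a large prime $p$, a sphere lies on a quadric of density $1/p$, and this quadric can be thickened until small spheres do not notice its boundary. Mass placed outside the thickened quadric is used once by small spheres. A much larger sphere then carries it inside, where it is used again. Thickened sets of residues, and leakage of this kind, go back to the work of Buczolich and Mauldin \cite{BM} on the squares and its extension by LaVictoire \cite{LaV}. The repeated reuse of mass is the idea behind the counterexamples of Ornstein \cite{Orn} and Tao \cite{Tao}. Here the construction is an explicit sum over a tree, analyzed by a second moment. This gives the count of radii needed for Theorem~\ref{t:orlicz}.

\bigskip
In \S\ref{s:prelim} we state three core estimates and deduce both theorems from them. The High Low decomposition is carried out in \S\ref{s:HL}, and the tree is built in \S\ref{s:tree}. An ergodic consequence and some questions appear in \S\ref{s:comp}. The appendix counts lattice points of a sphere in a residue class.

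\section{Preliminaries}\label{s:prelim}

\subsection{Notations}
We write $e(t)=e^{2\pi it}$. Implied constants depend only on $d$, except in the proof of Theorem~\ref{t:orlicz}, where they may also depend on $\phi$ and $\Lambda$. The mean value of a periodic function on $\Z^d$ is $\E f$, and the density of a periodic set is the mean of its indicator. For a function or measure $\psi$ on $\R^d$, its mass preserving dilate by $\rho$ is $\psi_\rho$.

For a reduced fraction $a/q$ and $\beta\in q^{-1}\Z^d$, the Gauss sum
\[
G(a/q,\beta):=q^{-d}\sum_{y\bmod q}e\bigl(a|y|^2/q+y\cdot\beta\bigr)
\]
is $O(q^{-d/2})$. A starred sum runs over reduced residues $a$ modulo $q$. Since $d\geq5$, we have, uniformly in $M$ and $\lambda$,
\begin{equation}\label{e:density}
\delta_\lambda(M):=M^{1-d}\#\{y\bmod M:|y|^2\equiv\lambda\}
=\sum_{q\mid M}\sideset{}{^*}\sum_{a}e(-a\lambda/q)G(a/q,0)\lesssim1.
\end{equation}
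As $M\to\infty$ through the factorials, $\delta_\lambda(M)$ tends to the singular series $\mathfrak S(\lambda)$. It is classical that $\mathfrak S(\lambda)\simeq1$, see \cite{Gro}.

Let $m_\lambda(\xi)=\lambda^{1-d/2}\sum_{|y|^2=\lambda}e(y\cdot\xi)$ be the multiplier of $A_\lambda$, and let $T[m]$ be the operator with multiplier $m$. We use the circle method only through the following statement.

\begin{thm}[{\cite[Propositions 3.1 and 4.1]{MSW}}]\label{t:MSW}
There is a positive multiple $\sigma$ of surface measure on the unit sphere, and a function $\Psi\in C_c^\infty((-\frac12,\frac12)^d)$ equal to $1$ near the origin, for which the multipliers
\[
m^{a/q}_\lambda(\xi):=\sum_{l\in\Z^d}G(a/q,l/q)\,\Psi(q\xi-l)\,\widehat\sigma\bigl(\sqrt\lambda\,(\xi-l/q)\bigr)
\]
satisfy
\begin{gather}
\Bigl\|m_\lambda-\sum_{q\geq1}\sideset{}{^*}\sum_ae(-a\lambda/q)\,m_\lambda^{a/q}\Bigr\|_\infty\lesssim\lambda^{-1/4},\label{e:approx}\\
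\Bigl\|\sup_\lambda|T[m_\lambda^{a/q}]f|\Bigr\|_2\lesssim q^{-d/2}\|f\|_2.\label{e:maxq}
\end{gather}
\end{thm}

The series in \eqref{e:approx} converges uniformly, so that bound holds at every $\xi$ by continuity. Recall also that $|\widehat\sigma(\xi)|\lesssim(1+|\xi|)^{-2}$ in these dimensions.

For an odd prime $p$, put
\[
V(p,\lambda):=\{b\in\F_p^d\setminus\{0\}:|b|^2\equiv\lambda\}.
\]
This is a symmetric set, and $V=V(p,\lambda)$ satisfies
\begin{equation}\label{e:quadric}
|V|=p^{d-1}+O(p^{d/2}),\qquad|V\cap(V+h)|\leq p^{d-2}+p^{d/2}\quad(h\neq0).
\end{equation}
The first assertion is contained in \eqref{e:density}. For the second, the intersection has at most
\[
p^{-2}\sum_{s,s'\in\F_p}\ \sum_{b\in\F_p^d}e\Bigl(\frac{s(|b|^2-\lambda)+s'(2b\cdot h-|h|^2)}p\Bigr)
\]
points. The terms with $s=0$ contribute $p^{d-2}$, and for $s\neq0$ the inner sum has modulus $p^{d/2}$.

\subsection{The Core Estimates}
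The upper bound rests on this decomposition.

\begin{lemma}\label{l:HL}
Let $N\geq4$ be an integer. For the indices $k$ with $\mu_k\geq N^2$ we can write $A_{\lambda_k}=H_{k,N}+L_{k,N}$, in such a way that the suprema $H_N^*f=\sup_k|H_{k,N}f|$ and $L^*_Nf=\sup_k|L_{k,N}f|$ over these indices satisfy
\begin{align}
\|H^*_Nf\|_2&\lesssim N^{-1/2}\|f\|_2,\label{e:High}\\
\|L_N^*f\|_{1,\infty}&\lesssim\|f\|_1.\label{e:Low}
\end{align}
\end{lemma}

We also need the inequality of Stein and N.~Weiss \cite{SW}: for functions $g_j\geq0$,
\begin{equation}\label{e:SW}
\Bigl\|\sum_{j\geq1}g_j\Bigr\|_{1,\infty}\lesssim\sum_{j\geq1}\log(1+j)\,\|g_j\|_{1,\infty}.
\end{equation}
To check it at level $1$, discard the sets $\{g_j>1\}$. The values $g_j\leq(2j)^{-2}$ add up to less than $1/2$, and what remains of $g_j$ has $\ell^1$ norm $O(\log(1+j)\|g_j\|_{1,\infty})$.

\begin{proof}[Proof of Theorem~\ref{t:orlicz}(i)]
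Each $A_\lambda$ is bounded on $\ell^1$, so we may assume $\mu_1\geq16$. We may also take $f\geq0$ and $\alpha=1$. A gauge is $O((\log t)^C)$ for $t\geq2$, and $J(t)\leq D(t)+O(\log t)$. Hence $j=J(\mu_j)\lesssim(\log\mu_j)^C$, and so
\begin{equation}\label{e:summable}
\sum_j\mu_j^{-1/4}<\infty.
\end{equation}
Let $f_j$ be the restriction of $f$ to the set $\{\mu_{j-1}<f^4\leq\mu_j\}$, where $\mu_0=0$, and let $N_j=\lfloor\sqrt{\mu_j}\rfloor$. Lemma~\ref{l:HL} with $N=N_j$ applies to every $k\geq j$. Therefore
\[
A_\Lambda f\leq\sum_jH^*_{N_j}f_j+\sum_jL^*_{N_j}f_j
+\sum_kA_{\lambda_k}\bigl(f\mathbf 1_{\mu_k^{1/4}<f\leq\lambda_k^d}\bigr)
+\sum_kA_{\lambda_k}\bigl(f\mathbf 1_{f>\lambda_k^d}\bigr).
\]
We estimate the set on which each of the four sums exceeds $1/4$.

For the first, use \eqref{e:High}, the bound $f_j\leq\mu_j^{1/4}$, Cauchy--Schwarz and \eqref{e:summable}:
\[
\Bigl\|\sum_jH^*_{N_j}f_j\Bigr\|_2\lesssim\sum_j\mu_j^{-1/8}\|f_j\|_1^{1/2}\lesssim\|f\|_1^{1/2}.
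\]
For the second, we have $j-1\leq J(f^4)$ on the support of $f_j$, so that $\log(1+j)\lesssim\phi(f^4)\lesssim\phi(f)$ there. By \eqref{e:Low} and \eqref{e:SW}, this sum has weak $\ell^1$ norm $O(\sum f\phi(f))$.

For the third, fix $t=f(x)>2$, and count the $k$ with $\mu_k^{1/4}<t\leq\lambda_k^d$. The interval $[\mu_k,\lambda_k]$ meets $[t^{1/d},t^4]$, and $\lambda_k\geq\mu_k^2$. So it contains a point $t^{2^i}$ with $i\in\Z$ and $\frac1{2d}\leq2^i\leq4$. The number of such $k$ is at most $\sum_iD(t^{2^i})\lesssim\phi(t)$. Thus the third sum has $\ell^1$ norm $O(\sum f\phi(f))$.

Finally, as $\lambda_{k+1}\geq2\lambda_k$, the support of the fourth sum has cardinality at most a constant times
\[
\sum_x\ \sum_{k:\,\lambda_k^d<f(x)}\lambda_k^{d/2-1}\lesssim\|f\|_1.\qedhere
\]
\end{proof}

The lower bounds need two more lemmas. The first says that a large sphere gives every nonsingular residue class its share of points. It is proved in Appendix~\ref{a:classes}. For a related estimate with prime modulus, see \cite[Lemma 5.3]{LLLS}.

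\begin{lemma}\label{l:classes}
Let $Q$ be odd, squarefree, and large in terms of $d$. Let $\lambda\geq Q^{10d}$, and suppose that $b\in\Z^d$ reduces to a point of $V(p,\lambda)$ for each prime $p\mid Q$. Then
\[
\lambda^{1-d/2}\,\#\{y:|y|^2=\lambda,\ y\equiv b\bmod Q\}\gtrsim Q^{1-d}.
\]
\end{lemma}

Given $n$, put $m=(n+1)^n$. We call positive integers $\nu_0<\cdots<\nu_{m-1}$ an \emph{$n$-chain} if there are primes $p_1,\dots,p_{m-1}$ such that for $1\leq j<m$,
\begin{gather}
n(n\nu_{j-1})^d\leq p_j\leq2n(n\nu_{j-1})^d,\label{e:chain1}\\
\nu_j\geq(p_1\cdots p_j)^{10d},\qquad\nu_i\equiv\nu_j\bmod p_j\quad\text{for all }i\geq j.\label{e:chain2}
\end{gather}
The primes are distinct, since $p_j\leq\nu_j<p_{j+1}$. The next lemma is the heart of the paper.

\begin{lemma}\label{l:tree}
Let $n$ be large, and let $\nu_0,\dots,\nu_{m-1}$ be an $n$-chain. There is a periodic function $0\leq f\leq\nu_{m-1}$ with $\E f\lesssim1$, such that $\max_jA_{\nu_j}f\gtrsim n$ on a set of density $\gtrsim1$.
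\end{lemma}

If \eqref{e:W} holds, then for any finite subset of $\Lambda$ it holds for periodic $f$, with the same constant, and with density and mean in place of cardinality and sum. One simply cuts $f$ off to a large cube. So Lemma~\ref{l:tree} shows that
\begin{equation}\label{e:test}
n\lesssim\phi(\nu_{m-1})\quad\text{whenever \eqref{e:W} holds and $\Lambda$ contains the $n$-chain $(\nu_j)$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:never}]
An infinite set contains $n$-chains for every $n$. Take any $\nu_0\in\Lambda$. Given $\nu_{j-1}$, choose $p_j$ as in \eqref{e:chain1} by Bertrand's postulate. Replace $\Lambda$ by an infinite subset lying in one class modulo $p_j$, and take $\nu_j$ to be a large enough element of it. Now \eqref{e:test} rules out $\phi\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:orlicz}(ii)]
We begin with $D$. For large $s$, let
\[
\mathcal K(s):=\{k:\mu_k\leq s,\ \lambda_k\geq s^{50d}\}.
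\]
There are at most $s^2$ nonzero differences $\lambda_k-\lambda_{k'}$ with $k,k'\in\mathcal K(s)$. Each is at most $s^s$ in size, and so has at most $s$ prime factors larger than $s$. Hence some prime $p\in[s^4,2s^4]$ divides none of them. The sets $V(p,\lambda_k)$, for $k\in\mathcal K(s)$, are then disjoint, and each has density $\simeq1/p$.

Let $f=p^{d-1}\mathbf 1_{p\Z^d}$, so that $\E f=1/p$. By Lemma~\ref{l:classes}, $A_{\lambda_k}f\gtrsim1$ on $V(p,\lambda_k)$. The periodic form of \eqref{e:W} gives
\[
|\mathcal K(s)|\lesssim\phi(Cp^{d-1})\lesssim\phi(s).
\]
An index counted by $D(t)$ either lies in $\mathcal K(t)$, or has $t\leq\lambda_k<t^{50d}$. In the latter case $\mu_k\lesssim\log t$, and so $k\in\mathcal K(t^{1/(50d)})$ if $t$ is large. Thus $D(t)\lesssim\phi(t)$.

Now fix a large $t$, and put $J=J(t)$ and $\Delta=\max_{s\leq t}D(s)$. We have just seen that $\Delta\lesssim\phi(t)$, so we may assume $\Delta\leq\log J$. If $k\leq J-\Delta$, then $\lambda_k\leq t$. For such $k$, every $k'\geq k$ with $\mu_{k'}\leq\lambda_k$ is counted by $D(\lambda_k)$, and therefore
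\begin{equation}\label{e:skip}
\mu_{k+\Delta}>\lambda_k.
\end{equation}
Let $n$ be maximal with $m=(n+1)^n\leq\sqrt J$, so that $n\simeq\log J/\log\log J$. For $0\leq j<m$, put $k_j=n+2\Delta j$ and $\nu_j=\lambda_{k_j}$. Then $k_j\leq J-\Delta$ and $n\leq\nu_j\leq t$. Choose primes as in \eqref{e:chain1}. Two applications of \eqref{e:skip} give
\[
\mu_{k_j}>\nu_{j-1}!\geq10d\,\nu_{j-1}^{3d}\geq10d\,p_j.
\]
So the primes $p_j$ increase, and $(p_1\cdots p_j)^{10d}$ divides $\nu_i$ for all $i\geq j$. We have an $n$-chain, and \eqref{e:test} gives $n\lesssim\phi(t)$.
\end{proof}

\section{Proof of Lemma~\ref{l:HL}}\label{s:HL}

\subsection{The Decomposition}
In this section $k$ ranges over the indices with $\mu_k\geq N^2$. Put $Q=N!$ and $R_k=\sqrt{\lambda_k}$. As $(N!)^N$ divides $(N^2)!$, we have
\begin{equation}\label{e:scales}
Q\mid\lambda_k,\qquad R_k/N\geq Q,\qquad R_{k+1}\geq\sqrt{\mu_{k+1}}\,R_k\geq NR_k.
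\end{equation}
Fix an even Schwartz function $\psi\geq0$ of integral one, with $\widehat\psi$ supported in a ball about the origin on which $\Psi=1$. Let $K_k=\sigma_{R_k}*\psi_{R_k/N}$, which is the sphere thickened by $R_k/N$. The Low Pass term is
\[
L_{k,N}f(x):=Q\sum_{y:\ Q\,\mid\,|y|^2}K_k(y)f(x+y),
\]
and $H_{k,N}:=A_{\lambda_k}-L_{k,N}$. Expand the congruence in additive characters and apply Poisson summation. The multiplier of $L_{k,N}$ is seen to be $\sum_{q\mid Q}\sum^*_a\widetilde m_k^{a/q}$, where
\[
\widetilde m_k^{a/q}(\xi)=\sum_{l\in\Z^d}G(a/q,l/q)\,\widehat\psi\bigl(\tfrac{R_k}N(\xi-l/q)\bigr)\,\widehat\sigma\bigl(R_k(\xi-l/q)\bigr).
\]

\subsection{The High Pass Estimate}
If $q\mid Q$, then $e(-a\lambda_k/q)=1$. By \eqref{e:approx}, the multiplier of $H_{k,N}$ is
\[
O(\lambda_k^{-1/4})+\sum_{q\nmid Q}\sideset{}{^*}\sum_ae(-a\lambda_k/q)\,m_{\lambda_k}^{a/q}
+\sum_{q\mid Q}\sideset{}{^*}\sum_a\bigl(m_{\lambda_k}^{a/q}-\widetilde m_k^{a/q}\bigr).
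\]
The first part contributes $\sum_k\lambda_k^{-1/4}\lesssim1/Q$ to the norm of $H_N^*$. In the second part $q>N$, so by \eqref{e:maxq} it contributes $\sum_{q>N}q^{1-d/2}\lesssim N^{-1/2}$.

For the third part, fix $a/q$ and $\xi$. Since $q\leq R_k/N$, the factor $\Psi(q\xi-l)$ can be inserted in $\widetilde m_k^{a/q}$ at no cost. That factor is nonzero for at most one $l$, which does not depend on $k$. With $\theta=\xi-l/q$, we get
\begin{align*}
|m_{\lambda_k}^{a/q}(\xi)-\widetilde m_k^{a/q}(\xi)|
&\lesssim q^{-d/2}\,|\widehat\sigma(R_k\theta)|\,|1-\widehat\psi(R_k\theta/N)|\\
&\lesssim q^{-d/2}N^{-1}\min\{R_k|\theta|,(R_k|\theta|)^{-1}\}.
\end{align*}
The $\ell^2$ norm in $k$ of the right side is $O(q^{-d/2}N^{-1})$. Dominate the supremum over $k$ by a square function, use Plancherel's theorem, and sum over $a$ and $q$. The third part contributes $O(1/N)$, and \eqref{e:High} follows.

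\subsection{The Low Pass Estimate}
Let $f\geq0$. The arithmetic factor in $L_{k,N}$ is the same for every $k$, so we let it act on $f$ first. Put
\[
F(x):=Q^{1-d}\sum_{b\in[0,Q)^d,\ Q\,\mid\,|b|^2}f(x+b).
\]
By \eqref{e:density}, $\|F\|_1=\delta_0(Q)\|f\|_1\lesssim\|f\|_1$.

Let $\omega(x)=(1+|x|^2)^{-d}$. For $\rho\geq Q$ and $b\in[0,Q)^d$ we have $\psi_\rho(\,\cdot+b)\lesssim\omega_\rho$. Writing $y=Qz+b$, we conclude that
\[
L_{k,N}f(x)\lesssim\sum_{z\in\Z^d}W_k(z)F(x+Qz),\qquad W_k:=\sigma_{r_k}*\omega_{r_k/N},\quad r_k:=R_k/Q.
\]
We work on each coset of $Q\Z^d$ separately. It remains to see that $g\mapsto\sup_k|W_k*g|$ is of weak type $(1,1)$ on $\Z^d$, uniformly in $N$.

For $s\geq1$ the sum of $\omega_s$ over any translate of $\Z^d$ is $O(1)$, the sum of $|x|\omega_s(x)$ is $O(s)$, and $|\nabla\omega_s|\lesssim\omega_s/s$. As $r_k/N\geq1$, it follows that
\[
\sum_zW_k(z)\lesssim1,\qquad\sum_z|z|W_k(z)\lesssim r_k,\qquad\sum_z|W_k(z-h)-W_k(z)|\lesssim\frac{N|h|}{r_k}.
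\]
Therefore, for $h\neq0$,
\begin{equation}\label{e:Hormander}
\sum_k\sum_{|z|>2|h|}|W_k(z-h)-W_k(z)|\lesssim\sum_k\min\Bigl\{1,\frac{r_k}{|h|},\frac{N|h|}{r_k}\Bigr\}\lesssim1.
\end{equation}
For general lacunary radii the last sum would be of order $\log N$. Here $r_{k+1}\geq Nr_k$ by \eqref{e:scales}, so at most two of the $r_k$ lie between $|h|$ and $N|h|$.

We finish as in Z\'o's lemma \cite{Zo}. Make a Calder\'on--Zygmund decomposition of $g$ at a small multiple of $\alpha$. The maximal function of the good part is at most $\alpha/2$ everywhere. By \eqref{e:Hormander}, that of the bad part has $\ell^1$ norm $O(\|g\|_1)$ outside fixed dilates of the stopping cubes. This proves \eqref{e:Low}.\qed

\section{The Counterexample}\label{s:tree}

We prove Lemma~\ref{l:tree}. Functions on $\F_p^d$ are identified with periodic functions on $\Z^d$. By the Chinese Remainder Theorem, functions attached to different primes are independent with respect to $\E$.

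\subsection{A Single Prime}
Let $V_j=V(p_j,\nu_j)$. For a function $g$ on $\F_{p_j}^d$, define
\[
S_jg(x):=p_j^{1-d}\sum_{b\in V_j}g(x+b),\qquad I_jg(x):=\min_{|h|_\infty\leq\nu_{j-1}}g(x+h).
\]
A sphere of the chain acts like $S_j$ at the earlier primes, and is bounded below by $I_j$ at the later ones. Precisely, for $1\leq\tau<m$ and functions $g_j\geq0$ on $\F_{p_j}^d$,
\begin{equation}\label{e:product}
A_{\nu_\tau}\Bigl(\prod_{j=1}^{m-1}g_j\Bigr)\gtrsim\prod_{j\leq\tau}S_jg_j\ \prod_{j>\tau}I_jg_j.
\end{equation}
Indeed, if $|y|^2=\nu_\tau$ and $j>\tau$, then $g_j(x+y)\geq I_jg_j(x)$. To the other factors we apply Lemma~\ref{l:classes} with $Q=p_1\cdots p_\tau$, noting that $V(p_j,\nu_\tau)=V_j$ by \eqref{e:chain2}. By \eqref{e:quadric} we have $S_j1=1+O(p_j^{-3/2})$, and the primes are large and distinct. So all factors with $g_j\equiv1$ can be omitted from \eqref{e:product}, at the cost of one constant.

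\begin{lemma}\label{l:prime}
For each $j$ there are indicator functions $X_j,U_j$ and a function $0\leq F_j\leq p_j^{d-1}$ on $\F_{p_j}^d$, and a set $B_j$ of density at most $p_j^{1-d}$, with these properties. The mean $\gamma_j=\E X_j$ lies in $[\frac1{3n},\frac2n]$, and
\begin{enumerate}
\item[(a)] $\E F_j\leq(1+C/n)\gamma_j$ and $\E U_j\leq(1+C/n^2)(1-\gamma_j)$;
\item[(b)] $S_jF_j\geq X_j$;
\item[(c)] $I_jU_j\geq1-X_j$;
\item[(d)] $S_jU_j\geq(1-C/n^2)(1-\gamma_j)$ outside $B_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R=\nu_{j-1}$, and drop the index $j$. The cubes
\[
B=[1,nR]^d,\qquad B^+=[1-R,nR+R]^d
\]
of $\Z^d$ inject into $\F_p^d$. Define
\[
F=p^{d-1}\mathbf 1_{B^+},\qquad X=\mathbf 1_{B^++V},\qquad U=1-\mathbf 1_{B+V}.
\]
Property (b) holds because $V=-V$. Property (c) holds because $x+h\in B+V$ and $|h|_\infty\leq R$ imply $x\in B^++V$.

Let $\beta=|B|/p$. By \eqref{e:chain1}, $\frac1{2n}\leq\beta\leq\frac1n$ and $p\geq n^2$. In particular $B$ has the stated density, and
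\[
\E F=\beta(1+2/n)^d=\beta+O(n^{-2}).
\]
By inclusion-exclusion and \eqref{e:quadric},
\[
\beta(1-C/p)-C\beta^2\leq p^{-d}|B+V|\leq\gamma\leq p^{-d}|B^+||V|\leq(1+C/p)\,\E F.
\]
Thus $1-\E U$ and $\gamma$ are both $\beta+O(n^{-2})$. This gives the range of $\gamma$, and (a). For $x\notin B$, we use \eqref{e:quadric} again:
\[
SU(x)\geq p^{1-d}|V|-p^{1-d}\sum_{h\in B}|V\cap(V+h-x)|\geq1-\frac Cp-\beta(1+p^{-1/2}).
\]
The right side is $1-\gamma+O(n^{-2})$, which proves (d).
\end{proof}

\subsection{The Tree}
Consider words $v$ of length at most $n$ in the digits $0,1,\dots,n$. The words of length $n$ are the \emph{leaves}. Read in base $n+1$, they are the integers $0,\dots,m-1$.

To a word $vi$ with last digit $i\geq1$, assign as its \emph{index} the leaf $j=vi0\cdots0$. This is a bijection from such words onto $\{1,\dots,m-1\}$. We write $F_{vi},U_{vi},X_{vi},\gamma_{vi}$ for the objects of Lemma~\ref{l:prime} with that index. For the digit zero, set $F_{v0}=X_{v0}=1$ and $\gamma_{v0}=1$. With this convention, and with $l$ running over digits,
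\begin{equation}\label{e:telescope}
\sum_{i=0}^n\gamma_{vi}\prod_{l>i}(1-\gamma_{vl})=1,
\qquad\pi_v:=\prod_{l=1}^n(1-\gamma_{vl})\in[e^{-3},e^{-1/3}].
\end{equation}
Put $f_v=Y_v=1$ if $v$ is a leaf, and otherwise define recursively
\begin{equation}\label{e:recursion}
f_v:=\sum_{i=0}^nF_{vi}\Bigl(\prod_{l>i}U_{vl}\Bigr)f_{vi},
\qquad
Y_v:=\sum_{i=0}^nX_{vi}\Bigl(\prod_{l>i}(1-\gamma_{vl})\Bigr)Y_{vi}.
\end{equation}
The function of Lemma~\ref{l:tree} is $f:=f_\emptyset$. The function $Y_v$ models what is seen of $f_v$ by a sphere which is large compared to all of its primes.

Expanded in full, $f$ is a sum of $m$ terms, one for each leaf, and each term is a product of functions attached to distinct primes. So
\[
f\leq m(p_1\cdots p_{m-1})^{d-1}\leq\nu_{m-1}.
\]
By independence, Lemma~\ref{l:prime}(a) and \eqref{e:telescope}, we have $\E f_v\leq(1+C/n)\max_i\E f_{vi}$. The tree has depth $n$, and hence $\E f\lesssim1$.

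\begin{lemma}\label{l:Y}
For every word $v$, we have $\E Y_v=1$ and $\E Y_v^2\lesssim1$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{e:telescope} by induction. The $n+1$ summands of $Y_v$ are independent, so the off-diagonal terms of $\E Y_v^2$ add up to at most $1$. The coefficient of $Y_{v0}$ is $\pi_v$. The other coefficients take values in $[0,1]$, and their means add up to $1-\pi_v$. Thus
\[
\E Y_v^2\leq1+(1-\pi_v+\pi_v^2)\max_i\E Y_{vi}^2.
\]
By \eqref{e:telescope}, the factor $1-\pi_v+\pi_v^2$ is at most an absolute constant less than one.
\end{proof}

\subsection{The Choice of Radius}
Each point $x$ selects a path down the tree. Start at $v_0=\emptyset$. Given $v_r$, let $i_r$ be the largest digit $i$ with $X_{v_ri}(x)=1$, and put $v_{r+1}=v_ri_r$. Let $\tau=\tau(x)$ be the leaf $v_n$, and define
\[
Z(x):=\sum_{r=0}^{n-1}\mathbf 1_{i_r\geq1}\,Y_{v_r0}(x).
\]

\begin{lemma}\label{l:Z}
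If $x\notin\bigcup_jB_j$, then $A_{\nu_\tau}f(x)\gtrsim Z(x)$.
\end{lemma}

\begin{proof}
Fix $r$ with $i_r\geq1$, so that $\tau\geq1$, and fix a leaf $w$ beginning with $v_r0$. Apply \eqref{e:product} to the term of $f$ belonging to $w$. Its factors are of three kinds.

\emph{Factors $F_{v_si_s}$ with $s<r$ and $i_s\geq1$.} Their indices are at most $\tau$, and $X_{v_si_s}(x)=1$. By (b), each contributes at least $1$.

\emph{Factors $U_{v_sl}$ with $s\leq r$.} If $l>i_s$, then the index exceeds $\tau$ and $X_{v_sl}(x)=0$, so by (c) the factor contributes $1$. The only other possibility is $s=r$ and $1\leq l\leq i_r$. These indices are at most $\tau$. By (d), such factors together contribute at least $(1-C/n^2)^n\pi_{v_r}\gtrsim1$.

\emph{Factors coming from $f_{v_r0}$.} Their indices begin with $v_r0$, and so are less than $\tau$. By (b) and (d), each $F$ contributes at least the corresponding $X(x)$, and each $U$ at least the corresponding $(1-C/n^2)(1-\gamma)$. There are at most $n^2$ factors $U$. The total is therefore at least a constant times the term of $Y_{v_r0}(x)$ belonging to $w$.

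Sum over $w$, and then over $r$. No leaf is used twice, since $r$ is the first position at which $w$ differs from $\tau$.
\end{proof}

It remains to show that $Z$ is large. For a fixed word $v$ of length $r$, the event $\{v_r=v,\ i_r\geq1\}$ depends only on the $X_{ul}$ with $u$ an initial segment of $v$. So it is independent of $Y_{v0}$. Moreover, given $v_r=v$, the probability that $i_r\geq1$ is $1-\pi_v\gtrsim1$. By Lemma~\ref{l:Y}, each of the $n$ summands of $Z$ has mean $\gtrsim1$ and second moment $\lesssim1$. Hence
\[
\E Z\gtrsim n,\qquad\E Z^2\lesssim n^2.
\]
By the Paley--Zygmund inequality, $Z\gtrsim n$ on a set of density $\gtrsim1$. The set $\bigcup_jB_j$ has density at most $\sum_jp_j^{1-d}\leq1/n$. With Lemma~\ref{l:Z}, this completes the proof of Lemma~\ref{l:tree}.\qed

\section{Complements}\label{s:comp}

\subsection{Ergodic Averages}
Magyar \cite{Mag} proved a pointwise ergodic theorem in $L^2$ for averages over lattice spheres. No passage to a subsequence of the radii extends it to $L^1$.

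\begin{corollary}
Let $T$ be a free, ergodic, measure preserving action of $\Z^d$ on a standard probability space, and let $\Lambda\subset\N$ be infinite. There is a nonnegative $f\in L^1$ such that
\[
\sup_{\lambda\in\Lambda}\ \lambda^{1-d/2}\sum_{|y|^2=\lambda}f(T^yx)=\infty\qquad\text{for almost every }x.
\]
\end{corollary}

\begin{proof}
These operators are positive, bounded on $L^1$, and commute with the ergodic family $\{T^y\}$. By Sawyer's theorem \cite{Saw}, either such an $f$ exists, or their maximal function is of weak type $(1,1)$. The Rokhlin lemma for $\Z^d$ \cite{Con} provides towers over arbitrarily large cubes. Copying the functions of Lemma~\ref{l:tree} onto the levels of these towers rules out the second alternative.
\end{proof}

\subsection{Open Questions}
The factor $\log\log J$ in Theorem~\ref{t:orlicz} has a simple source. The translates of a quadric overlap as if they were independent. To keep the waste bounded along a path of length $n$, we had to take $\gamma_j\simeq1/n$. Each vertex then needs about $n$ children, and the tree uses $(n+1)^n$ radii rather than $C^n$.

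\begin{question}
Let $\mu_{k+1}=\mu_k!$. Does \eqref{e:W} hold for some gauge $\phi(t)=o(\log\log^*t)$?
\end{question}

Our upper bound uses the fact that all late radii lie in one class modulo $N!$. It would be interesting to describe the gauges allowed by an arbitrary set of radii, in terms of its distribution in residue classes and in dyadic intervals.

\appendix
\section{Proof of Lemma~\ref{l:classes}}\label{a:classes}

\begin{proof}
Evaluate \eqref{e:approx} at a point $\xi\in Q^{-1}\Z^d$. If $q\xi\in\Z^d$, then $m_\lambda^{a/q}(\xi)=\widehat\sigma(0)G(a/q,\xi)$. Otherwise $|\xi-l/q|\geq1/(qQ)$ for all $l$, so that
\[
|m_\lambda^{a/q}(\xi)|\lesssim q^{-d/2}\bigl(qQ/\sqrt\lambda\bigr)^{1/4}.
\]
This is summable over $a$ and $q$, as $d\geq5$.

If $M$ is a multiple of both $q$ and $Q$, the mean of $e(a|y|^2/q+y\cdot\xi)$ over $y$ modulo $M$ equals $G(a/q,\xi)$ when $q\xi\in\Z^d$, and vanishes otherwise. Multiply by $e(-a\lambda/q)$, sum over the reduced fractions $a/q$ with $q\mid M$, and let $M\to\infty$ through the factorials. We obtain
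\[
m_\lambda(\xi)=\widehat\sigma(0)\lim_MM^{1-d}\sum_{y\bmod M,\ |y|^2\equiv\lambda}e(y\cdot\xi)+O\bigl((Q/\sqrt\lambda)^{1/4}\bigr).
\]
Multiply by $e(-b\cdot\xi)$ and average over $\xi\in Q^{-1}\Z^d/\Z^d$. Since $\lambda\geq Q^{10d}$, the quantity in the lemma equals
\[
\widehat\sigma(0)\lim_MM^{1-d}\#\{y\bmod M:|y|^2\equiv\lambda\bmod M,\ y\equiv b\bmod Q\}+O(Q^{-d}).
\]
Write $M=M_1M_2$, where $M_1$ is composed of the primes dividing $Q$, and $M_2$ is coprime to $Q$. The normalized count factors accordingly. The point $b$ is nonsingular modulo each prime dividing $Q$, so by Hensel's lemma the factor belonging to $M_1$ is exactly $Q^{1-d}$. The other factor is
\[
\delta_\lambda(M_2)=\delta_\lambda(M)/\delta_\lambda(M_1)\gtrsim\delta_\lambda(M),
\]
by \eqref{e:density}, and $\delta_\lambda(M)\to\mathfrak S(\lambda)\gtrsim1$. The main term is therefore $\gtrsim Q^{1-d}$, and it dominates the error when $Q$ is large.
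\end{proof}

\end{document}
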